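# Almost no cellular automaton is semipredictable

Claude

*Autonomous unpublished manuscript*

A cellular automaton (CA) with a composite number $p$ of states splits into layers, the digits of its state in a mixed radix. García-Morales conjectured that for large $p$ many, perhaps most, rules are semipredictable: some layer can be predicted although the whole trajectory cannot. We prove that the proportion of such rules tends to zero. In one dimension, for every fixed neighborhood of at least two sites and all but a fraction $p^{-1+o(1)}$ of the rules, *any single layer suffices to reconstruct the trajectory*. A finite automaton that walks on the spatiotemporal pattern of the layer, and reads $O(\log^6p)$ consecutive sites of the initial condition, returns the exact state of any site at any time. This holds for every initial condition, however the layers are coupled. Predicting one layer is therefore as hard as predicting all of them, up to logarithmic-space reductions. We also show that almost no rule acquires an autonomous layer under a reversible recoding of any radius.

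complexity; predictability; cellular automata; random rules; observability

## I. INTRODUCTION

A system whose evolution admits no shortcut may still have traits that can be computed far in advance. García-Morales [1] made this idea concrete for CAs

$$x_{t+1}^j=f(x_t^{j-r},\dots,x_t^{j+l})\tag{1}$$

with alphabet $A=\{0,\dots,p-1\}$ and range $\rho=l+r+1$. If $p=p_0\cdots p_{N-1}$, then

$$x_t^j=\sum_{h=0}^{N-1}y_t^{h,j}\,p_0\cdots p_{h-1},\qquad y_t^{h,j}=\left\lfloor \frac{x_t^j}{p_0\cdots p_{h-1}}\right\rfloor \bmod p_h.\tag{2}$$

The main result of [1] decomposes every rule into these $N$ *layers*, which are generally coupled. A rule is *semipredictable* if some layer is predictable and the full evolution is not. Examples are given in [1], together with the conjecture that many, if not most, rules with large $p$ are of this kind.

Predictability is described informally in [1], both as the existence of a shortcut and as visible regularity. For the first meaning we use Moore's criterion [2]: a quantity is *predictable* if computing its value at time $t$ from the initial light cone is in NC, that is, takes polylogarithmic time on polynomially many processors. For the second meaning we prove that the pattern of one layer locally determines the patterns of all the others, except on a sparse set and in periodic patches.

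Equation (2) rebuilds the trajectory from all $N$ layers. We show that, for almost every rule, one layer and a bounded piece of the initial condition are enough. Hence either all layers are predictable or none is. The conjecture, read as a statement about the proportion of rules, is false. No unproved hypothesis of complexity theory is used.

The closest earlier result is Murskiĭ's theorem [3] (see also [4]), which implies that almost every operation table has no nontrivial congruence. This excludes *autonomous* layers, those obeying a CA rule of their own. It does not address coupled layers, which can also be predictable (Section IV A). Theyssier [5] showed that almost all CAs have no nontrivial subautomaton. Moore [2] and Israeli and Goldenfeld [6] obtained predictions for particular rules from decompositions and coarse grainings. Gravner and Liu [7] studied the periodic solutions of random rules, which appear below as tori. Our theorem is a discrete analogue of the generic reconstruction theorems of Takens [8] and, for smooth cell networks, Joly [9], with counting in place of transversality.

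Section II shows that a random rule table contains no small overdetermined patterns. Section III deduces that every ambiguity left by a layer is confined to one narrow channel running back in time, and derives the main result, Theorem 1. Section IV gives examples and treats reversible recodings.

## II. SMALL PATTERNS IN A RANDOM RULE TABLE

Fix $\rho\ge2$, put $\kappa=\rho-1$, and choose $f$ uniformly among the $p^{p^\rho}$ rules. Throughout, $p$ is large, logarithms are natural, and implied constants depend only on $\rho$ unless stated otherwise. Set

$$L=\lceil\log^6p\rceil,\qquad M=L^5,\qquad \delta=(\log p)^{-1/2},\qquad \Gamma=1+\log M .$$

Note that $\delta\Gamma\to0$.

We work on the infinite line, which includes rings as periodic initial conditions. With $z(j,t)=x_t^{j+rt}$, Eq. (1) becomes

$$z(j,t+1)=f\big(z(j,t),\dots,z(j+\kappa,t)\big).$$

Let $S=\{(0,0),(1,0),\dots,(\kappa,0),(0,1)\}$, and call its elements *slots*. An *entry* is a line of the rule table: a tuple $w\in A^S$ with $w_{(0,1)}=f(w_{(0,0)},\dots,w_{(\kappa,0)})$. Any $k$ given distinct tuples are all entries with probability at most $p^{-k}$. A *diagram* on a set of cells $Q\subset\mathbb Z^2$ is a map $Q\to A$ that shows an entry on every translate of $S$ inside $Q$.

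A *readout* is a map $\psi$ on $A$ whose fibres have at most $2p/3$ elements. We fix, independently of $f$, a family $\Psi$ of at most $p^2$ readouts. It may be taken to consist of all layers of all factorizations of $p$. Indeed, these are the maps $a\mapsto\lfloor a/m\rfloor\bmod q$ with $q\ge2$ and $qm\mid p$.

A *frame* consists of a finite set $V$, permutations $\alpha,\beta$ of $V$, and a set $B\subset V$ such that $\alpha\beta a=\beta\alpha a$ for $a\notin B$. Its orbits are those of the group generated by $\alpha$ and $\beta$. A frame with $V\subset A$ is *valid* if

$$e(a)=(a,\alpha a,\dots,\alpha^\kappa a;\ \beta a)$$

is an entry for every $a\in V\setminus B$. Thus $\alpha$ is a step in space and $\beta$ a step in time.

Almost commuting permutations describe branched covers of a torus, whose enumeration is classical [10]. We need only a crude bound that is uniform in $|B|$.

**Lemma 1.** *For $s\ge1$, at most $k!\,(k+1)^{4s}$ frames on $\{1,\dots,k\}$ have $|B|\le s$ and $B$ meeting every orbit.*

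*Proof.* An $\alpha$-cycle that misses $B$ is mapped by $\beta$ onto an $\alpha$-cycle of the same length. If all cycles of some occurring length missed $B$, their union would be a union of orbits missing $B$. Hence $\alpha$ has at most $s$ distinct cycle lengths, which leaves at most $(k+1)^{2s}$ cycle types.

There are at most $(k+1)^s$ choices of $B$. The permutation $\beta^{-1}\alpha\beta$ agrees with $\alpha$ off $B$, so it has at most $k^s$ possible values. Each value confines $\beta$ to a coset of the centralizer of $\alpha$. Finally, the size of a conjugacy class times the size of the centralizer is $k!$. ∎

**Lemma 2.** *With probability at least $1-p^{-1+o(1)}$, for every valid frame with $|V|\le M$, at most $|V|+\delta|B|$ entries have all their symbols in $V$.*

*Proof.* Take a counterexample and put $b=|B|$. Besides the entries $e(a)$ with $a\notin B$, we can choose $x=\lfloor(1+\delta)b\rfloor+1$ further entries with symbols in $V$. These symbols, together with $B$, form a set $B'$ of size at most $(\rho+2)x$. Delete the orbits that miss $B'$. There remain $k\le M$ symbols and $k-b+x$ distinct specified entries.

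Fix $k$ and $b$. There are at most $p^k/k!$ choices of the symbols. Lemma 1, applied with $B'$, counts the permutations. There are at most $(M+1)^{(\rho+2)x}$ choices of $B$ and of the further tuples. The probability of a counterexample is therefore at most

$$(M+1)^{5(\rho+2)x}\,p^{-(x-b)} .$$

Since $x-b>\delta b$, we have $x\le 2(x-b)/\delta$. Also $x-b\ge1$ and $(M+1)^{10(\rho+2)/\delta}=p^{o(1)}$. The bound is thus at most $p^{-1+o(1)}$, and there are only $p^{o(1)}$ pairs $(k,b)$. ∎

From now on $f$ has this property. A diagram may use the same entry many times, so we need a version that counts repetitions.

A *template* is a set $\Omega$ of at most $M$ points labelled by symbols, together with a set of maps $\tau:S\to\Omega$, called *tiles*, whose labels form entries. For each point $\omega$ and slot $u$, we require that at most four tiles have $\tau(u)=\omega$, and that they carry different entries.

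A point $\omega$ is *inner* if there is a map $\varphi:(S+S)\cup(S-S)\to\Omega$ with $\varphi(0)=\omega$ such that $\varphi(u+\cdot)$ is a tile for all $u\in S\cup(-S)$. Let $\partial$ be the number of points that are not inner.

Let $n(a)$ count the points labelled $a$, and $n(w)$ the tiles carrying $w$. By the requirement on tiles, $n(w)\le n(w_u)$ for every slot $u$. For $m\ge 1$ put

$$V_m=\{a:n(a)\ge m\},\qquad E_m=\{w:n(w)\ge m\}.$$

All symbols of an entry in $E_m$ then lie in $V_m$.

**Lemma 3.** *Every template satisfies*

$$\sum_{m\ge1}\big(|E_m|-|V_m|\big)_+=O(\delta\Gamma\partial).\tag{3}$$

*Moreover, there is a set of entries, called dominant, no two of which have the same symbol in the same slot, such that all but $O(\Gamma\partial)$ tiles carry dominant entries.*

*Proof.* Sums run over the symbols and entries that occur. Let $G=\sum_m(|E_m|-|V_m|)$, the number of tiles minus the number of points. Put $n_u(a)=\sum_{w:\,w_u=a}n(w)$. Every inner point occupies slot $u$ of some tile, and $\sum_a(n_u(a)-n(a))=G$. Hence

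$$\sum_a\big(n_u(a)-n(a)\big)_+\le G+\partial.\tag{4}$$

Define

$$\theta(w)=\sum_{u\in S}\log\frac{n(w_u)}{n(w)},\qquad \Delta=\sum_w n(w)\theta(w).$$

All terms are nonnegative. Call $w$ heavy if $\theta(w)\le\log(4/3)$. Call it dominant if it is heavy and no other heavy entry shares a symbol with it in the same slot.

At most $4\Delta$ tiles carry entries that are not heavy. If two or more heavy entries have $a$ in slot $u$, their total count is at least $\frac32n(a)$, and is therefore at most $3(n_u(a)-n(a))$. By Eq. (4), the number $U$ of tiles with nondominant entries satisfies

$$U\le4\Delta+3(\rho+1)(G+\partial).\tag{5}$$

The dominant entries in $E_m$ define partial injections of $V_m$, namely $w_{(0,0)}\mapsto w_{(1,0)}$ and $w_{(0,0)}\mapsto w_{(0,1)}$. Extend them to permutations $\alpha$ and $\beta$. Let $B_m$ be the smallest set that makes this a valid frame, and put $b=\sum_m|B_m|$. Lemma 2 gives

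$$|E_m|-|V_m|\le\delta|B_m|,\qquad G\le\delta b.\tag{6}$$

To bound $\Delta$, write $n\log n=\sum_{m\le n}\gamma_m$, where $0\le\gamma_m\le\Gamma$ for $m\le M$. By Eqs. (4) and (6),

$$\begin{aligned}\Delta&=\sum_{u\in S}\Big[\sum_a n_u(a)\log n(a)-\sum_w n(w)\log n(w)\Big]\\
&\le(\rho+1)\Big[\Gamma(G+\partial)+\sum_m\gamma_m(|V_m|-|E_m|)\Big]\\
&=(\rho+1)\Big[\Gamma\partial+\sum_m(\Gamma-\gamma_m)(|E_m|-|V_m|)\Big]\\
&\le(\rho+1)\Gamma(\partial+\delta b).\end{aligned}\tag{7}$$

To bound $b$, let $\pi(a)$ be the fraction of the levels $m\le n(a)$ at which $a\in B_m$. Then $b$ is the sum, over all points, of $\pi$ of their labels.

For each inner point $\omega$ fix a map $\varphi$. Let $a$ be the label of $\omega$, and let $w^u$ be the entry of the tile $\varphi(u+\cdot)$, for $u\in S$. Suppose that all the $w^u$ are dominant. At every level $m\le\min_u n(w^u)$ we then have $e(a)=w^0$, and both $\alpha\beta a$ and $\beta\alpha a$ equal the label of $\varphi(1,1)$. Thus $a\notin B_m$ at these levels, and

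$$\pi(a)\le1-\min_u\frac{n(w^u)}{n(a)}\le\max_u\log\frac{n(a)}{n(w^u)}\le\theta(w^0)+\max_u\theta(w^u).$$

The last step uses $n(w^0)\le n(w^0_u)=n(w^u_0)$. At all other points we use $\pi\le1$.

For fixed $u$, a given tile equals $\varphi(u+\cdot)$ for at most four points $\omega$. Indeed, it determines the point in slot $u$ of the tile $\varphi|_S$, and that tile determines $\omega$. Therefore

$$b\le\partial+4(\rho+1)(U+2\Delta).\tag{8}$$

Equations (5)–(8) show that $b$ and $U$ are both $O(\Gamma(\partial+\delta b))$. Since $\delta\Gamma\to0$, both are $O(\Gamma\partial)$. Equation (3) follows from Eq. (6). ∎

A *small torus* is a valid frame with $B=\emptyset$, one orbit, and at most $80\log p$ symbols. It gives a template with $\partial=0$, whose tiles are the maps $(j,t)\mapsto\alpha^j\beta^ta$.

Distinct small tori have no common symbol. To see this, apply Lemma 3 to the disjoint union of their templates. All entries are dominant, so a common symbol $a$ has the same entry $e(a)$ in both. Then $\alpha a$ and $\beta a$ are the same in both, and by iteration the tori coincide.

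Let $P$ be the union of the small tori. It carries commuting permutations $\alpha$ and $\beta$. We reserve the word *periodic* for words $a,\alpha a,\dots,\alpha^ka$ and patches $(j,t)\mapsto\alpha^j\beta^ta$ with $a\in P$. Two periodic words on the same sites agree everywhere or nowhere. The rule maps periodic words to periodic words.

Put $R=\rho\lceil\log^2p\rceil$. Two diagrams $z^1,z^2$ on $[-R,R]^2$ are *coherent* if

$$z^i(c)=z^{i'}(c')\iff z^i(c+u)=z^{i'}(c'+u)$$

for $i,i'\in\{1,2\}$ and $u\in\{(1,0),(0,1)\}$, whenever these cells lie in the square.

**Lemma 4.** *Outside a set of rules of probability at most $1/p$, the following holds for every $\psi\in\Psi$. Two coherent diagrams with the same readout are either equal or both periodic patches.*

*Proof.* If they are not equal, coherence makes them differ at every cell. Let $Q_n=[-n\rho,n\rho]^2$, let $A_n$ be the set of symbols that the two diagrams show on $Q_n$, and put $k_n=|A_n|$. Consider $n<\lceil\log^2p\rceil$ with $k_0<\dots<k_n$. Put $k=k_{n+1}$ and $b=k_{n+1}-k_n$, so that $n\le k<p$.

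Adjacency in $Q_{n+1}$ defines two partial injections of $A_{n+1}$. Extending them gives a valid frame with $B=A_{n+1}\setminus A_n$. On $Q_{n+1}$ we have $z^i(j,t)=\alpha^j\beta^ta_i$, where $a_i=z^i(0,0)$. In particular, every orbit meets $B\cup\{a_1,a_2\}$. By Lemma 1, there are at most $k!\,(k+1)^{5b+11}$ possibilities for $(\alpha,\beta,B,a_1,a_2,n)$ on $\{1,\dots,k\}$.

These data determine the graph that joins $\alpha^j\beta^ta_1$ to $\alpha^j\beta^ta_2$ for $(j,t)\in Q_{n+1}$. Each component has at least two vertices, and $\psi$ must be constant on it. The number of admissible labellings by distinct symbols is therefore at most $p^k(2/3)^{k/2}\le p^ke^{-k/5}$. Each labelled frame is valid with probability at most $p^{-(k-b)}$, and each is counted $k!$ times. For given $\psi,k,b$, the probability is thus at most

$$(k+1)^{5b+11}p^be^{-k/5}\le p^{6b+11}e^{-k/5}.$$

This is at most $p^{-5}$ when $k\ge80(b+1)\log p$. Summing over $\psi,k,b$, we may assume that always $k<80(b+1)\log p$.

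If $b\ge1$, it follows that $k_{n+1}\ge k_n\big(1+1/(160\log p)\big)$. This cannot hold for all $n<\lceil\log^2p\rceil$, because $k_n\le2(2R+1)^2$. At the first $n$ with $b=0$, the frame is a union of small tori. Coherence then extends the formula $z^i(j,t)=\alpha^j\beta^ta_i$ to the whole square. ∎

## III. THE RECONSTRUCTION OF CA DYNAMICS FROM A SINGLE LAYER

Fix a rule with the properties of Lemmas 2 and 4, and a readout $\psi\in\Psi$. Everything in this section is deterministic.

A *family* is a set of at most four diagrams with the same readout, defined on a rectangle with sides $O(L)$. A *disagreement* is a cell at which its members are not all equal. On a region $Q$, a family defines a template. Its points are the distinct pairs $(c,z^i(c))$ with $c\in Q$. Its tiles are the distinct maps $u\mapsto(c+u,z^i(c+u))$ with $c+S\subset Q$. For the rectangles and trapezoids used below, $\partial=O(L)$.

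Apply Lemma 3 on the whole rectangle. Call a cell $c$ *clean* if the tiles based at all cells of $c+[-R,R]^2$ exist and carry dominant entries. Then

$$\#\{\text{unclean cells}\}=O(L\Gamma R^2)=o(L^2).\tag{9}$$

A dominant entry is determined by its symbol in any one slot, so any two members are coherent around a clean cell. By Lemma 4, *on the square of radius $R$ around a clean cell, either all members coincide or all are periodic patches*.

We next count how many constraints a row imposes in excess of its symbols. Let $I$ be a segment of a row with at least $\rho$ sites. For $1\le k\le\rho$, let $c_k$ be the number of distinct pairs (position, word) such that some member shows that word at that position inside $I$, and the word has length $k$ and is not periodic. Put

$$g(I)=c_\rho-c_1 .$$

**Lemma 5.** *Always $g(I)\ge-4\kappa$. If $I$ has clean end cells and contains a disagreement, then $g(I)\ge0$. In that case, equality implies one of the following:*

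1. *All members are periodic on $I$.*
2. *No member shows a symbol of $P$ on $I$, and the disagreements in $I$ form a single interval of unclean cells.*

*Proof.* For $1\le k\le\kappa$, form a directed multigraph $H_k$. Its vertices are the $c_k$ pairs above, together with one vertex $*$ representing all periodic words of length $k$, if any occur. Its edges are the $c_{k+1}$ pairs of length $k+1$, each directed from its prefix to its suffix.

Reading a member from left to right gives a directed walk, which pauses at $*$ during periodic words of length $k+1$. These walks cover $H_k$, so it has at most four components and $c_{k+1}-c_k\ge-4$. Summing over $k$ proves the first claim.

If the end cells are clean, all the walks have the same start and the same end. Then $H_k$ is connected, and

$$c_{k+1}-c_k=r_k-1+\epsilon_k,\tag{10}$$

where $r_k$ is the cycle rank of the underlying undirected multigraph, and $\epsilon_k\in\{0,1\}$ records the presence of $*$.

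If all members are periodic, then $g(I)=0$. Otherwise we claim that $r_k\ge1$. In an oriented tree there is at most one directed walk between two given vertices. So if $r_k=0$, all members show the same nonperiodic words of length $k+1$ at the same positions, and there is at least one such word. At the remaining positions all members show periodic words. Consecutive words overlap, and periodic words that agree at one site are equal. Agreement therefore spreads over all of $I$, a contradiction.

Equation (10) now gives $g(I)\ge0$. Equality forces $r_1=1$ and $\epsilon_1=0$, so no symbol of $P$ occurs. Consequently no clean cell of $I$ is a disagreement. In particular, the end cells are not. Each maximal interval of disagreements thus lies between two sites of agreement and produces a cycle in $H_1$. Different intervals produce edge-disjoint cycles, so there is only one interval. ∎

Put $W=14\kappa L$ and $T=5W$. For a segment $X=[j_1,j_2]\times\{t\}$, the rows of its past light cone are

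$$X_i=[j_1,j_2+\kappa i]\times\{t-i\}.$$

Its *window of height $H$* is the rectangle $[j_1-L,\ j_2+\kappa H+L]\times[t-H,t]$.

For a given family, call $X_i$ *periodic* if all members are periodic on it. Call it *thin* if no member shows a symbol of $P$ on it and its disagreements lie in an interval of at most $L$ sites.

**Lemma 6.** *Let $|X|\le W$ and $H\le3T$. If a family on the window of height $H$ has a disagreement in $X$, then all but at most $4|X|+9L$ of the rows $X_1,\dots,X_H$ are thin or periodic.*

*Proof.* By determinism, every $X_i$ contains a disagreement. Extend all the rows by $s$ sites at each end, where $\rho\le s\le L$. As $s$ and $i$ vary, a cell occurs at most once as a left end and at most once as a right end. By Eq. (9), we can choose $s$ so that only $o(L)$ of the extended rows $I_0,\dots,I_H$ have an unclean end.

These rows form a trapezoid with $M_0=O(L^2)$ cells. To its template add $M_0$ disjoint copies of every small torus that shares a symbol with it. The result has $O(L^4\log p)\le M$ points, and still $\partial=O(L)$.

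At each level $m\le M_0$, all symbols and entries of these tori are present, and they cancel in $|E_m|-|V_m|$. Every other symbol or entry has count at most $M_0$. The other symbols are those outside $P$, and the other entries are those with nonperiodic input words. Hence

$$\sum_{m\le M_0}(|E_m|-|V_m|)=\sum_{i=1}^Hc_\rho(I_i)-\sum_{i=0}^Hc_1(I_i).$$

By Eq. (3),

$$\sum_{i=1}^Hg(I_i)\le c_1(I_0)+o(L)\le4|X|+8L+o(L).\tag{11}$$

By Lemma 5, the negative terms total $o(L)$ in absolute value. So at most $4|X|+8L+o(L)$ rows have $g\ge1$. Discard these rows and those with an unclean end. Discard also the rows with more than $L$ unclean cells, of which there are $o(L)$ by Eq. (9). Lemma 5 shows that every remaining row is thin or periodic. ∎

We now pass from four diagrams to all diagrams with a given readout.

**Lemma 7.** *Let $|X|\le W$, and let $\mathcal F$ be the set of all diagrams on the window of height $3T$ that have a prescribed readout. There is a segment $X'$ of at most $W$ sites, contained in $X_1$ or in $X_{3T}$, such that any two diagrams in $\mathcal F$ that agree on $X'$ agree on $X$.*

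*Proof.* Suppose first that some $z^0\in\mathcal F$ is periodic on $X_T$, and hence on $X_1,\dots,X_T$. Let $z^1,z^2\in\mathcal F$ differ on $X$. For the family $\{z^0,z^1,z^2\}$, none of these $T$ rows is thin. Since $T>4W+9L$, one of them is periodic, and then so is $X_1$. Thus $z^1$ and $z^2$ are distinct periodic words on $X_1$, and they differ at all its sites. Any single cell of $X_1$ serves as $X'$.

Suppose now that no diagram in $\mathcal F$ is periodic on $X_T$. For each pair that differs on $X$, choose a backward path $\gamma(i)\in X_i$, $0\le i\le3T$, on which the pair differs. By determinism, we can make each step move between $0$ and $\kappa$ sites to the right.

Take two such pairs, with paths $\gamma$ and $\gamma'$, and let their diagrams form a family. No row $X_i$ with $i\ge T$ is periodic. By Lemma 6, some row $X_{i_0}$ with $T<i_0\le2T$ is thin. The segment $Y$ between $\gamma(i_0)$ and $\gamma'(i_0)$ has at most $L$ sites and carries no symbol of $P$.

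Apply Lemma 6 to $Y$ with height $3T-i_0$. The light cone of $Y$ contains the remaining parts of both paths. It has no periodic row, since such a row would make $Y$ periodic. One of its $13L+1$ earliest rows is therefore thin. There the paths are less than $L$ apart, and their distance changes by at most $\kappa$ per step. Consequently

$$|\gamma(3T)-\gamma'(3T)|<L+13\kappa L\le W .$$

This holds for any two of the chosen paths, so all their endpoints lie in one segment $X'\subset X_{3T}$ of at most $W$ sites. Every pair that differs on $X$ differs on $X'$. ∎

Since $X'$ obeys the same size bound as $X$, the lemma can be iterated down to the initial condition. This gives the main result.

**Theorem 1.** *Fix $\rho\ge2$. As $p\to\infty$, all but a fraction at most $p^{-1+o(1)}$ of the rules have the following properties, simultaneously for every $\psi\in\Psi$, and in particular for every layer.*

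**(a)** *There is a deterministic finite automaton, with a head moving on the cells $(j,t)$, $t\ge0$, that works for every initial condition as follows. Started at any cell, it halts and outputs the exact state of that cell. It reads only values of $\psi$ at the same or earlier times, and the full states of $O(\log^6p)$ consecutive sites of the initial row.*

**(b)** *If two diagrams have the same readout on a square of side $\lceil\log^6p\rceil$, then around all but a fraction $O(\log\log p/\log^2p)$ of its cells they either coincide or are both periodic patches, up to distance $\log^2p$.*

*Proof.* The exceptional rules are those of Lemmas 2 and 4. Part (b) is Eq. (9) together with the property of clean cells stated after it.

For (a), the automaton keeps its head at a segment $X$ of at most $W$ sites. It stores a table that expresses the required state as a function of the states on $X$. Initially $X$ is the starting cell and the table is the identity.

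While $X$ lies at a time $t\ge3T$, the automaton reads $\psi$ on the window of height $3T$. This determines $\mathcal F$, which contains the true diagram. By Lemma 7, it also determines a segment $X'$ and a function giving the states on $X$ from those on $X'$. There are finitely many possible readouts of a window, so these data can be built into the finite control. The automaton composes its table with this function and moves to $X'$, which lies at an earlier time.

When $t<3T$, it reads the light cone of $X$ on the initial row, which has at most $W+3\kappa T=O(L)$ sites. It computes the states on $X$ and evaluates its table. ∎

**Corollary.** *For these rules, predicting the CA reduces to predicting any one layer by a logarithmic-space Turing reduction. The fraction of semipredictable rules is therefore at most $p^{-1+o(1)}$.*

*Proof.* Given the initial light cone of a cell at time $t$, extend it by zeros. For a fixed rule, the head stays within distance $O(t+1)$ of its start, so its position can be stored in logarithmic space. Each value of $\psi$ that it reads is an instance of the prediction problem for the layer, with time at most $t$.

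If that problem is in NC, compute all $O((t+1)^2)$ relevant values in parallel. The remaining computation uses logarithmic space and hence lies in $\mathrm{NC}^2$ [11]. The full CA is then predictable. ∎

Three observations help to interpret the result.

- The reconstruction uses the layer of the *same* orbit. It therefore applies to the simple initial conditions considered in [1], as well as to all others.
- The choice of NC is inessential. The corollary holds for any class of prediction problems closed under logarithmic-space Turing reductions.
- Part (b) needs no initial data. Given one layer on a square, choose any diagram with that layer. Outside the periodic patches of the true diagram, it is correct at all but a vanishing fraction of the cells of the square.

## IV. EXAMPLES AND DISCUSSION

### A. Exceptional rules and the role of the initial condition

One example in [1] combines the identity with the complement of rule 110. Predicting rule 110 is P-complete [12], so this example is semipredictable in our sense unless P = NC.

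Semipredictability does not require an autonomous layer. Let $F$ be rule 110. It is not surjective, so some finite word $w$ occurs in no image configuration. Since $F$ fixes the zero configuration, $w$ contains a 1. On pairs of binary configurations define

$$a_{t+1}^j=\begin{cases}1&\text{if }w\text{ occurs in }b_t\text{ at site }j,\\0&\text{otherwise,}\end{cases}\qquad b_{t+1}=F(a_t\oplus b_t).$$

Each layer depends on the other. Nevertheless $a_t=0$ for all $t\ge2$, while the initial condition $(a_0,b_0)=(u,0)$ gives $b_t=F^t(u)$ for $t\ge1$. Thus one layer is trivial to predict and the whole rule is as hard as rule 110. Excluding autonomous layers would therefore not have settled the conjecture.

The access to the initial row in Theorem 1(a) and the periodic alternative in Theorem 1(b) are both necessary. Fix $q$ and a layer with $q$ values. The events $f(a,\dots,a)=a$ are independent, each with probability $1/p$. As $p\to\infty$ through multiples of $q$, a given fibre contains two such symbols with probability tending to

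$$1-e^{-1/q}(1+1/q)>0 .$$

The two constant orbits then have the same layer and differ at every cell.

### B. Layers in other coordinates

Theorem 1 fixes the readouts before the rule is chosen. One may instead adapt the coordinates to the rule, replacing its global map $F$ by $\Phi F\Phi^{-1}$, where $\Phi$ is a reversible CA on $A$. For autonomous layers this almost never helps, whatever the radius of $\Phi$.

**Theorem 2.** *The fraction of rules for which some $\Phi F\Phi^{-1}$ has an autonomous layer with $q$ values, for some $1<q<p$, is $O(p^{-1/2})$.*

*Proof.* The map $\Phi$ permutes the constant configurations, on which $F$ acts by the uniformly random map $a\mapsto f(a,\dots,a)$. An autonomous layer therefore gives a partition of $A$ into $q$ classes of size $m=p/q$ such that this map sends each class into a class.

We count invariant partitions, as Dixon did for random permutations [13]. A given partition is invariant with probability $(qm^m)^q/p^p=q^{q-p}$. By Stirling's bounds, the expected number is

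$$\frac{p!}{(m!)^q\,q!}\,q^{q-p}\le\frac{e}{\sqrt{2\pi}}\,\sqrt m\left(\frac{e^2}{2\pi m}\right)^{q/2}.$$

For $q=2$ this is $O(p^{-1/2})$. For $q\ge3$, since $m\ge2$ and $e^2/(4\pi)<0.6$, it is $O(q\,0.6^{q/2}/p)$. Summing over $q$ proves the theorem. ∎

## V. CONCLUSIONS AND PERSPECTIVES

For almost every one-dimensional rule on a large alphabet, each layer of the decomposition in [1] carries the full difficulty of prediction. One layer determines the state of any cell up to information held in a bounded interval of the initial condition, and the layer itself locates that interval. Semipredictable rules consequently have vanishing density in rule space. The results are asymptotic in $p$, and they do not decide whether a typical rule is easy or hard to predict.

Three questions remain open.

- *Higher dimensions.* Lemmas 5–7 use the linear order of a row, so the exact reconstruction is proved only in one dimension.
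- *Adapted observables.* Theorem 1 does not cover readouts chosen after the rule, or readouts of several sites such as those in [6]. Theorem 2 allows both through recodings, but only for autonomous layers.
- *The rate.* The bound $p^{-1+o(1)}$ comes from small coincidences in the rule table, which need not produce a predictable layer. The true proportion of semipredictable rules may be much smaller.
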